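\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dalfa}{\boldsymbol\alpha}
\newcommand{\afs}{\alpha_{\text{fs}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\nx}[1]{\lVert #1 \rVert_{\mathcal X}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title[Stability of the relativistic one electron atom]{Stability of the
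ground state for the relativistic one electron atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Maxwell--Dirac system in the field of a point nucleus. Its
energy is unbounded from below, and the negative continuum is in resonance with
the radiation. We prove that the ground state is nevertheless linearly stable
when the fine structure constant is small, with a smallness condition which is
uniform in the nuclear charge for $Z\ge1$ and $Z\afs\le\nu_0<\sqrt3/2$. Up to a
phase, all charge preserving perturbations of finite energy remain bounded for
all times. No symmetry is assumed. For the nonlinear system, slightly more
regular perturbations of size $\varepsilon$ stay of that size for times of
order $1/\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction and main results}

In units $m=c=\hbar=1$, an electron bound to a point nucleus of charge $Z$ is
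governed by the Dirac--Coulomb operator
\begin{equation*}
D_\nu=\dalfa\cdot p+\beta-\frac{\nu}{\abs x},\qquad p=-i\nabla,\qquad \nu=Z\afs ,
\end{equation*}
acting on spinors $\R^3\to\C^4$. Here $\afs$ is the fine structure constant and,
in terms of the Pauli matrices $\sigma_k$,
\begin{equation*}
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix}.
\end{equation*}
For $0<\nu<\sqrt3/2$ the operator $D_\nu$ is self-adjoint on $H^1$. Its essential
spectrum is $\R\setminus(-1,1)$, and its lowest eigenvalue in the gap is
$\sqrt{1-\nu^2}$, of multiplicity two (see \cite{Thaller,ELS}).

A spinor $\Psi$ carries the charge $\rho_\Psi=\abs\Psi^2$ and the current
$J_\Psi=(\Psi,\dalfa\Psi)$, and so produces an electromagnetic field. Write
$V_f=f*\abs x^{-1}$ and let $\mathbb P$ be the projection onto divergence free
vector fields. In the Coulomb gauge the electron and its field evolve according
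to the Maxwell--Dirac system
\begin{equation}\label{eq:MD}\tag{MD}
\begin{cases}
i\partial_t\Psi=(D_\nu+\afs V_{\rho_\Psi}-\dalfa\cdot\mathcal A)\Psi,\\
\partial_t^2\mathcal A-\Delta\mathcal A=4\pi\afs\,\mathbb P J_\Psi,\qquad \dive\mathcal A=0 .
\end{cases}
\end{equation}
A \emph{bound state} is a pair $(\psi,\mu)\in H^1\times(0,1)$ such that
\begin{equation}\label{eq:MDC}\tag{MDC}
\begin{cases}
H\psi=\mu\psi,\qquad \norm\psi_{L^2}=1,\\
H=D_\nu+\Phi-\dalfa\cdot A,\qquad \Phi=\afs V_{\rho_\psi},\qquad A=\afs V_{J_\psi}.
\end{cases}
\end{equation}
Its current is divergence free, so $(e^{-i\mu t}\psi,A)$ solves \eqref{eq:MD}.
A \emph{ground state} is a bound state for which the energy
\begin{equation*}
\mathcal I(\psi)=\langle\psi,D_\nu\psi\rangle+\frac{\afs}2\int_{\R^3}
\bigl(\rho_\psi V_{\rho_\psi}-J_\psi\cdot V_{J_\psi}\bigr)
\end{equation*}
is least. (An $H^{1/2}$ solution of \eqref{eq:MDC} has bounded potentials by
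Kato's inequality, hence lies in $H^1$ when $\nu<\sqrt3/2$.)

Coti Zelati and Nolasco \cite{CZN} found such a state for $4<Z<124$. It is a
saddle point of infinite Morse index, so conservation of energy does not keep
nearby solutions close to it. There is also a physical reason to doubt its
stability. As Dirac pointed out \cite{Dirac}, an electron coupled to the
radiation can fall into the states of negative energy. In \eqref{eq:MD} the
negative continuum and the electromagnetic waves carry energies of opposite
sign, and they are in resonance at every frequency above $1+\mu$. We show that
this resonance amplifies a perturbation by a bounded factor only.

The linearization of \eqref{eq:MD} at $(e^{-i\mu t}\psi,A)$ is
\begin{equation}\label{eq:L}\tag{L}
i\partial_t\xi=(H-\mu)\xi+W\psi,\qquad
\partial_t^2a-\Delta a=4\pi\afs\,\mathbb PJ[\xi],
\end{equation}
where
\begin{equation*}
\rho[\xi]=2\RE(\psi,\xi),\quad J[\xi]=2\RE(\psi,\dalfa\xi),\quad
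\phi=\afs V_{\rho[\xi]},\quad W=\phi-\dalfa\cdot a .
\end{equation*}
For $s\ge1/2$ let $X^s$ be the space of the triples
\begin{equation*}
(\xi,a,b)\in H^s\times(\dot H^1\cap\dot H^{s+1/2})\times H^{s-1/2}
\end{equation*}
with $a,b$ real and divergence free. The energy space is $X^{1/2}$.

\begin{thm}\label{thm:main}
For every $0<\nu_0<\sqrt3/2$ there is $\alpha_0>0$ with the following property.
Let $0<\afs\le\alpha_0$ and $1\le Z\le\nu_0/\afs$. Then \eqref{eq:MDC} has a
ground state, and every ground state $\psi$ is linearly stable: there is a
constant $M$ such that all solutions of \eqref{eq:L} in $X^{1/2}$ with
$\RE\langle\psi,\xi(0)\rangle=0$ satisfy
\begin{equation*}
\sup_{t\in\R}\ \inf_{\theta\in\R}
\norm{(\xi(t)-i\theta\psi,a(t),\partial_ta(t))}_{X^{1/2}}
\le M\norm{(\xi(0),a(0),\partial_ta(0))}_{X^{1/2}} .
\end{equation*}
Without the condition on $\xi(0)$ the solutions are $O(1+t^2)$. In particular
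the generator of \eqref{eq:L} has purely imaginary spectrum.
\end{thm}

\begin{thm}\label{thm:nonlinear}
Let $\afs$, $Z$ and $\psi$ be as in Theorem \ref{thm:main}. For every $s>1$
close enough to $1$ there are $c,M>0$ such that, if $\norm{\Psi(0)}_{L^2}=1$ and
\begin{equation*}
\norm{(\Psi(0)-\psi,\mathcal A(0)-A,\partial_t\mathcal A(0))}_{X^s}\le\varepsilon\le c,
\end{equation*}
then \eqref{eq:MD} has a unique solution in $C([-c/\varepsilon,c/\varepsilon];X^s)$,
and on this interval
\begin{equation*}
\inf_{\theta\in\R}\norm{(e^{i\theta}\Psi(t)-\psi,\mathcal A(t)-A,\partial_t\mathcal A(t))}_{X^s}
\le M\varepsilon .
\end{equation*}
\end{thm}

The same $\alpha_0$ serves for neutral hydrogen and for strongly relativistic
ions. For $\afs\approx1/137$ the condition $Z\afs<\sqrt3/2$ reads $Z\le118$.
However, $\alpha_0$ comes from a compactness argument and is not estimated here,
so we do not claim that this value of $\afs$ is covered. Nonlinear stability for
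all times also remains open.

To our knowledge these are the first stability theorems for a nonzero stationary
solution of the Maxwell--Dirac system. The zero solution, without nucleus, is
treated in \cite{FST,HIS}. Solitary waves without nucleus were constructed in
\cite{EGS,CS,Nolasco}, and Comech and Stuart \cite{CS} raise the question of
their stability. The closest results concern models with no radiation field.
For the Dirac equation with attractive Coulomb self-interaction, stability is
discussed in \cite{CZ} and nondegeneracy is proved in \cite{CGZ}. For local
nonlinearities, spectral stability of small waves is proved in \cite{BC}, and
asymptotic stability under spectral hypotheses in \cite{BCu}.

The proof separates the time frequencies at the value $1$. Below it the negative
energy states are out of resonance, and their contribution to the conserved
energy is dominated by that of the field. Hence the infinitely many excited
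levels of the atom, all embedded in the spectrum of the radiation, never have to
be analyzed, and no Fermi golden rule is needed. Above the value $1$ only
continuous spectrum is involved. There the loop from the spinor to the field and
back has a gain of order $\sqrt{\afs}$, by a resolvent estimate for $H$ which is
uniform at the threshold $-1$ and at infinity.

Several ingredients are classical. The ground state is constructed by the
implicit function theorem, as in \cite{CS,CGZ}. The angular momentum is used as
in \cite{GSS}. The resolvent estimate rests on Mourre's differential inequality
\cite{Mourre} in the weakly conjugate form of \cite{BM}; see \cite{BG} for Dirac
operators with small long range potentials. The use of uniform Sobolev
inequalities to exclude complex eigenvalues goes back to \cite{Frank}, and the
passage from time averages to uniform bounds to \cite{vC}.

\section{The linearized flow and its energy}

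From now on $\norm\cdot_q$ is the $L^q$ norm and $\norm\cdot$ is the $L^2$ norm
or the operator norm. Scalar products are antilinear in the first argument.

Fix a ground state and let $Q$ be the orthogonal projection onto $\psi^\perp$.
Along \eqref{eq:L} we have
$\partial_t\langle\psi,\xi\rangle=-i\langle\psi,W\psi\rangle\in i\R$, so that
$\RE\langle\psi,\xi\rangle$ is conserved. Moreover $\rho[i\psi]=0$ and
$J[i\psi]=0$. Thus, when $\RE\langle\psi,\xi\rangle=0$, we may replace $\xi$ by
$Q\xi$, and $w=(\xi,a,b)$ solves
\begin{equation}\label{eq:proj}
i\partial_t\xi=(H-\mu)\xi+QW\psi,\qquad \partial_ta=b,\qquad
\partial_tb=\Delta a+4\pi\afs\mathbb PJ[\xi].
\end{equation}
We study \eqref{eq:proj} in the real Hilbert space
$\mathcal X=\{w\in X^{1/2}:\langle\psi,\xi\rangle=0\}$, with the equivalent norm
\begin{equation*}
\nx w^2=\norm{K^{1/2}\xi}^2+\frac{\norm{\nabla a}^2+\norm b^2}{8\pi\afs},
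\qquad K=\abs{H-\mu}+\nu^2 .
\end{equation*}
It has the form $\partial_tw=\cL w$, where $\cL$ is the sum of the skew-adjoint
operator $\cL_0w=(-i(H-\mu)\xi,b,\Delta a)$ and of a bounded operator. Indeed,
since $\psi\in H^1$, the product laws in Sobolev spaces give
$\rho[\xi],J[\xi]\in L^{6/5}\cap L^2$, $W\in\dot H^1$ and $W\psi\in H^{1/2}$.
Hence $\cL$ generates a group $e^{t\cL}$. In the same way \eqref{eq:L} defines a
group on $X^{1/2}$.

\begin{lem}\label{lem:conservation}
The solutions of \eqref{eq:proj} satisfy $\partial_t\rho[\xi]+\dive J[\xi]=0$
and conserve the bounded quadratic form
\begin{equation*}
\cE(w)=\langle\xi,(H-\mu)\xi\rangle-\int a\cdot J[\xi]
+\frac{\norm{\nabla\phi}^2+\norm{\nabla a}^2+\norm b^2}{8\pi\afs}.
\end{equation*}
\end{lem}

\begin{proof}
By density we may take $w(0)\in D(\cL)$. The function $(\psi,QW\psi)(x)$ is real
and $H\psi=\mu\psi$. Therefore, pointwise,
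\begin{equation*}
\partial_t\rho[\xi]=2\IM\bigl[(\psi,H\xi)-(H\psi,\xi)\bigr]=-\dive J[\xi].
\end{equation*}
In $\partial_t\cE$ the two terms $\pm\int b\cdot J[\xi]$ cancel. Since
$\partial_t\xi\perp\psi$, what is left is
$2\RE\langle\partial_t\xi,(H-\mu)\xi+QW\psi\rangle
=2\RE\langle\partial_t\xi,i\partial_t\xi\rangle=0$.
\end{proof}

We write $\cE(w,w')$ for the associated symmetric bilinear form, which is also
invariant under the group.

\section{Notation and preliminary results}

We set $\jx=1+\abs x$ and $\pi_\pm=(1\pm\beta)/2$. The group $SU(2)$ acts on
spinors by rotations, with generators
$\cJ_k=(x\times p)_k+\frac12\diag(\sigma_k,\sigma_k)$. This action preserves
\eqref{eq:MDC} and $\mathcal I$.

\begin{rem}
Besides Hardy's inequality $\norm{\abs x^{-1}f}\le2\norm{\nabla f}$ we shall use
the following estimates in $\R^3$.
\begin{description}
\item[Dolbeault--Esteban--S\'er\'e \cite{DES}] for $0<\nu<1$,
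$\gamma=\sqrt{1-\nu^2}$ and $\varphi\in H^1(\R^3,\C^2)$,
\begin{equation}\label{eq:DES}
\int\frac{\abs{\sigma\cdot p\,\varphi}^2}{1+\gamma+\nu/\abs x}
+\int\Bigl(1-\gamma-\frac\nu{\abs x}\Bigr)\abs\varphi^2\ge0 .
\end{equation}
\item[Kenig--Ruiz--Sogge \cite{KRS,Frank}] for $\IM z\ne0$,
\begin{equation}\label{eq:KRS}
\norm{(-\Delta-z^2)^{-1}f}_4\le C\abs z^{-1/2}\norm f_{4/3}.
\end{equation}
\item[Local energy decay \cite{MS}] if $\partial_t^2a=\Delta a$, then
\begin{equation}\label{eq:LED}
\int_\R\bigl\lVert\jx^{-2}(\abs a+\abs{\nabla a}+\abs{\partial_ta})\bigr\rVert^2dt
\le C\bigl(\norm{\nabla a(0)}^2+\norm{\partial_ta(0)}^2\bigr).
\end{equation}
\end{description}
\end{rem}

It is convenient to use the parameters
\begin{equation*}
\tau=\nu^2\in(0,\nu_0^2],\qquad \kappa=1/Z\in(0,1],\qquad\text{so that}\quad
\afs=\kappa\nu\le\nu .
\end{equation*}
In the rectangle $[0,\nu_0^2]\times[0,1]$, every neighborhood of the compact set
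$\{\tau\kappa=0\}$ contains $\{\afs\le\alpha_0\}$ for some $\alpha_0>0$. It is
therefore enough to prove the theorems for $(\tau,\kappa)$ close to a fixed point
$(\tau_*,\kappa_*)$ with $\tau_*\kappa_*=0$. Limits and the symbol $o(1)$ refer
to $(\tau,\kappa)\to(\tau_*,\kappa_*)$. \emph{The constants $C$, $c$, $\delta$
are uniform in this limit, while $C'$ may depend on $(\tau,\kappa)$.}

Let $\cD f(x)=\nu^{3/2}f(\nu x)$ and $S=\pi_++\nu\pi_-$, and write
\begin{equation*}
\psi=\cD SU,\quad U=(\varphi,\chi),\quad \mu=1+\tau\omega,\quad
\varrho=(U,S^2U),\quad j=(U,\dalfa U).
\end{equation*}
Then $H-\mu=\tau\,\cD S^{-1}TS^{-1}\cD^{-1}$, where
\begin{equation*}
T=T[U,\omega]=\dalfa\cdot p-2\pi_-+\Bigl(\kappa V_\varrho-\frac1{\abs x}-\omega\Bigr)S^2
-\tau\kappa\,\dalfa\cdot V_j ,
\end{equation*}
and \eqref{eq:MDC} becomes $TU=0$, $\int\varrho=1$. By Hardy's inequality
$T\in\mathcal B(H^1,L^2)$ depends smoothly on $(U,\omega,\tau,\kappa)$, also at
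$\tau=0$. There are two limit problems.

(a) If $\tau_*>0$, then $\kappa_*=0$ and the equation is a rescaled eigenvalue
equation for $D_{\nu_*}$, $\nu_*=\sqrt{\tau_*}$. We take
$\omega_*=(\sqrt{1-\tau_*}-1)/\tau_*$, which corresponds to the lowest eigenvalue.

(b) If $\tau_*=0$, then $\chi=\frac12\sigma\cdot p\,\varphi$, and $\varphi$ is a
critical point of the Hartree functional
\begin{equation*}
\cE^{\rm H}(\varphi)=\frac12\norm{\nabla\varphi}^2-\int\frac{\abs\varphi^2}{\abs x}
+\frac{\kappa_*}2\int\abs\varphi^2V_{\abs\varphi^2},\qquad\norm\varphi=1 .
\end{equation*}
Since $\kappa_*\le1$, its minimizing sequences are precompact in $H^1$, and its
minimizers are the functions $f_*\zeta$, where $f_*>0$ is a fixed radial function
and $\zeta\in\C^2$ is a unit vector (see \cite{Lieb,Lions}). The function $f_*$ is
the lowest eigenfunction of
$h_*=-\frac12\Delta-\abs x^{-1}+\kappa_*V_{f_*^2}$, and we call $\omega_*\le0$
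its eigenvalue. In fact $\omega_*<0$. Otherwise $f_*$ would be superharmonic by
Newton's theorem, hence bounded below by $c/\abs x$ at infinity.

In both cases the solutions just described span a space
\begin{equation*}
\cN=\bigl\{\bigl(f_*(\abs x)\zeta,\ ig_*(\abs x)\,\sigma\cdot\tfrac x{\abs x}\,\zeta\bigr):
\zeta\in\C^2\bigr\},
\end{equation*}
on which $\cJ_k$ acts as $\sigma_k/2$. Let $U_*$ and $\tilde U_*$ be the normalized
solutions with $\zeta=(1,0)$ and $\zeta=(0,1)$. They have the same radial density
$\varrho_*$. Let $T_*$ and $S_*$ be the limit values of $T[U_*,\omega_*]$ and $S$.

The operator $T_*\colon H^1\to L^2$ is Fredholm of index $0$ with kernel $\cN$,
and $T_*-iS_*^2$ is invertible. This is clear in case (a). In case (b) the
equation $(T_*-zS_*^2)(\varphi,\chi)=(F,G)$ is equivalent to
\begin{equation*}
\chi=\tfrac12(\sigma\cdot p\,\varphi-G),\qquad
(h_*-\omega_*-z)\varphi=F+\tfrac12\sigma\cdot p\,G\in H^{-1},
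\end{equation*}
and $\varphi\in H^1$ implies $\sigma\cdot p\,\chi\in L^2$ by Hardy's inequality.

\begin{prop}\label{prop:ground}
For $(\tau,\kappa)$ close to $(\tau_*,\kappa_*)$ the ground states form a single
orbit of $SU(2)$. One of them satisfies $\omega\to\omega_*$ and, for some
$\delta>0$,
\begin{equation*}
\norm{e^{\delta\abs x}U}_{H^1}\le C,\qquad
\norm{e^{\delta\abs x}(U-U_*)}_{H^1}\to0 .
\end{equation*}
\end{prop}

\begin{proof}
\emph{Construction.} Let $\cN_0=i\R U_*\oplus\C\tilde U_*$, which is the real span
of the $i\cJ_kU_*$. Let $\mathcal Y\subset H^1$ be its orthogonal complement for
$\RE\langle\cdot,\cdot\rangle$. Consider the map
\begin{equation*}
\mathcal Y\times\R\times\cN_0\ni(U,\omega,\Xi)\mapsto
\Bigl(T[U,\omega]U+\Xi,\ \int\varrho-1\Bigr)\in L^2\times\R .
\end{equation*}
For the limit parameters, its differential at $(U_*,\omega_*,0)$ is Fredholm of
index $0$. An element $(\Theta,\omega',\Xi)$ of the kernel satisfies
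\begin{equation*}
T_*\Theta+(\kappa_*V_{\varrho'}-\omega')S_*^2U_*+\Xi=0,\qquad
\varrho'=2\RE(U_*,S_*^2\Theta),\qquad\int\varrho'=0 .
\end{equation*}
Since $\RE(\Xi,S_*^2U_*)$ vanishes pointwise, pairing with $\Xi$ gives $\Xi=0$. In
case (a), pairing with $U_*$ gives $\omega'=0$, hence $\Theta\in\cN$. In case (b)
we have $\Theta=(\varphi,\frac12\sigma\cdot p\,\varphi)$, and pairing with $\Theta$
gives
\begin{equation*}
\langle\varphi,(h_*-\omega_*)\varphi\rangle+\frac{\kappa_*}2\int\varrho'V_{\varrho'}=0 .
\end{equation*}
Both terms are nonnegative, so again $\Theta\in\cN$. Now
$\cN\cap\mathcal Y=\R U_*$ and $\int\varrho'=0$, whence $\Theta=0$ and $\omega'=0$.

The implicit function theorem gives a locally unique zero
$(U,\omega,\Xi)\to(U_*,\omega_*,0)$. The isometries $e^{i\theta(\cJ_3-1/2)}$ fix
$U_*$ and commute with the map, so they fix this zero, and $\Xi\in i\R U_*$. Then
$\IM\langle U,\Xi\rangle=-\IM\langle U,TU\rangle=0$ forces $\Xi=0$. We have found a
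bound state $\psi^0$.

\emph{Least energy.} Take a sequence of parameters converging to
$(\tau_*,\kappa_*)$ and bound states with $\mathcal I(\psi)\le\mathcal I(\psi^0)$.
We claim that, along a subsequence, $\omega\to\omega_*$ and $U$ converges in $H^1$
to an element of $\cN$. By $\abs{J_\psi}\le\rho_\psi$ and Hardy's inequality,
\begin{equation}\label{eq:W0}
\norm{\Phi-\dalfa\cdot A}_\infty\le4\afs\norm{\nabla\psi}.
\end{equation}

In case (a), $\norm{\nabla\psi}\le C\norm{D_\nu\psi}\le C(1+4\afs\norm{\nabla\psi})$,
so $\psi$ is bounded in $H^1$. Hence $(D_{\nu_*}-\mu)\psi\to0$ in $L^2$ and
$0<\mu=\mathcal I(\psi)+o(1)\le\sqrt{1-\tau_*}+o(1)$. The claim follows from the
spectral theorem.

In case (b),
$(1+\norm{\nabla\psi}^2)^{1/2}=\norm{D_0\psi}\le\mu+6\nu\norm{\nabla\psi}$. As
$\mu<1$, this gives $\norm{\nabla\psi}\le C\nu$ and $\abs\omega\le C$. Thus
$\varphi$ and $\nu\chi$ are bounded in $H^1$, while $V_\varrho$ and $\nu V_j$ are
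bounded in $L^\infty$. The lower component of $TU=0$ gives
$\chi=\frac12\sigma\cdot p\,\varphi+O(\nu)$ in $L^2$. The upper component,
\begin{equation}\label{eq:upper}
\sigma\cdot p\,\chi=(\abs x^{-1}+\omega-\kappa V_\varrho)\varphi+\tau\kappa\,\sigma\cdot V_j\,\chi,
\end{equation}
then shows that $\chi$ is bounded in $H^1$. It follows that $\norm\varphi\to1$ and
\begin{align*}
\frac{\mathcal I(\psi)-1}\tau&=2\RE\langle\chi,\sigma\cdot p\,\varphi\rangle-2\norm\chi^2
+\int\Bigl(\frac\kappa2\varrho V_\varrho-\frac\varrho{\abs x}-\frac{\tau\kappa}2\,j\cdot V_j\Bigr)\\
&=\cE^{\rm H}(\varphi)+o(1).
\end{align*}
For $\psi^0$ this quantity tends to $\min\cE^{\rm H}$. So $\varphi/\norm\varphi$ is a
minimizing sequence, and a subsequence converges in $H^1$. By \eqref{eq:upper},
$\chi$ converges in $H^1$ along a further subsequence, and $\omega\to\omega_*$. This
proves the claim.

Now rotate $U$ so as to maximize $\RE\langle U_*,U\rangle$. Then $U\in\mathcal Y$.
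Moreover $U\to U_*$, because $SU(2)$ is transitive on the unit sphere of $\C^2$. By
local uniqueness $\psi$ is eventually a rotation of $\psi^0$. This proves the first
assertion.

\emph{Decay.} Since $T\to T_*$ and $T_*$ is Fredholm, there is a fixed ball $B$ such
that $\norm\Theta_{H^1}\le C(\norm{T\Theta}+\norm\Theta_{L^2(B)})$ for all
$\Theta\in H^1$. For $\Theta=e^{\delta\min(\abs x,n)}U$ we have
$\norm{T\Theta}\le\delta\norm\Theta$. Taking $\delta$ small and $n\to\infty$ we get
the weighted bound. The weighted convergence follows after decreasing $\delta$.
\end{proof}

By rotation invariance it suffices to study this ground state. With the weight
\begin{equation*}
\varpi(x)=(\abs x+1/\nu)^{-1}\le\jx^{-1}
\end{equation*}
we obtain by scaling
\begin{equation}\label{eq:psi}
\begin{gathered}
\norm\psi_3\le C\nu^{1/2},\qquad\norm{\pi_-\psi}_3\le C\nu^{3/2},\qquad
\norm{\nabla\psi}\le C\nu,\\
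\norm{\varpi^{-1}\psi}\le C\nu^{-1},\qquad\norm{\varpi^{-1}\psi}_4\le C\nu^{-1/4}.
\end{gathered}
\end{equation}

Let $P_-$ be the spectral projection of $H$ on $(-\infty,0)$.

\begin{lem}\label{lem:spectrum}
The operator $H$ has no spectrum in $[-\frac34,\frac12]$. There is $\delta>0$ such
that its spectral projection $P_0$ on $[0,\mu+\delta\tau]$ differs by $o(1)$ in norm
from the orthogonal projection onto $\cD S_*\cN$. Moreover
\begin{equation}\label{eq:lower}
\norm{\pi_-\xi}\le C\nu^{-1/2}\norm{K^{1/2}\xi}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:W0} and \eqref{eq:psi}, $\norm{H-D_\nu}\le C\kappa\tau$. So $H$ has no
spectrum in $(-1+C\kappa\tau,\sqrt{1-\tau}-C\kappa\tau)$, which gives the first
assertion. It also shows that the positive spectrum of $H$ corresponds to a part of
the spectrum of $\tilde H=S^{-1}TS^{-1}$ lying above $-o(1)$ in case (a), and above
$-C$ in case (b). We have, in norm,
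\begin{equation*}
(\tilde H-i)^{-1}=S(T-iS^2)^{-1}S\longrightarrow S_*(T_*-iS_*^2)^{-1}S_* .
\end{equation*}
The limit is the resolvent of $S_*^{-1}T_*S_*^{-1}$ in case (a), and is
$(h_*-\omega_*-i)^{-1}\oplus0$ in case (b). Hence continuous compactly supported
functions of $\tilde H$ converge in norm. In both cases $0$ is an isolated eigenvalue
of the limit operator, with eigenspace $S_*\cN$, and in case (b) it is the bottom of
the spectrum. This proves the assertion on $P_0$.

The same formula gives $\norm{\pi_-(\tilde H-i)^{-1}}\le C\nu$, that is
$\pi_-\le C\nu^{-2}K^2$. The square root is operator monotone, and
\eqref{eq:lower} follows.
\end{proof}

In particular $\frac12<\mu<1$, and $H-\mu\le-\frac54$ on the range of $P_-$. Next we
show that $P_-\xi$ is the only obstacle to an energy argument.

\begin{prop}\label{prop:coercive}
There are bounded linear forms $m_1,m_2$ on $\mathcal X$, conserved by $e^{t\cL}$,
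such that for all $w\in\mathcal X$
\begin{equation}\label{eq:coercive}
\nx w^2\le C\bigl(\abs{\cE(w)}+m_1(w)^2+m_2(w)^2+\norm{K^{1/2}P_-\xi}^2\bigr).
\end{equation}
Moreover
\begin{equation}\label{eq:Wpsi}
\norm{W\psi}\le C\sqrt{\afs}\,\nx w .
\end{equation}
\end{prop}

\begin{proof}
We have $\nu\norm\xi\le\nx w$ and $\afs\le\nu$. By \eqref{eq:psi},
\begin{equation*}
\norm{\nabla\phi}\le C\afs\norm{\rho[\xi]}_{6/5}\le C\afs\nu^{-1/2}\nx w\le C\sqrt{\afs}\,\nx w,
\end{equation*}
and \eqref{eq:Wpsi} follows from $\norm{W\psi}\le\norm W_6\norm\psi_3$. The matrices
$\dalfa$ exchange upper and lower components. So \eqref{eq:psi} and \eqref{eq:lower}
give
\begin{equation*}
\norm{J[\xi]}_{6/5}\le C\bigl(\norm\psi_3\norm{\pi_-\xi}+\norm{\pi_-\psi}_3\norm\xi\bigr)\le C\nx w,
\end{equation*}
whence $\abs{\int a\cdot J[\xi]}\le C\sqrt{\afs}\,\nx w^2$. On the range of
$1-P_0-P_-$ we have $H-\mu\ge cK$, and on the range of $P_0$ we have $K\le C\tau$.
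Therefore
\begin{equation}\label{eq:pre}
\nx w^2\le C\bigl(\abs{\cE(w)}+\nu^2\norm{P_0\xi}^2+\norm{K^{1/2}P_-\xi}^2\bigr).
\end{equation}

To control $P_0\xi$ we differentiate \eqref{eq:MDC} along the curve
$e^{-i\theta\cJ_k}\psi$. This curve is differentiable in $L^2$ by Proposition
\ref{prop:ground}. It is then differentiable in $H^1$, because
$\psi=D_\nu^{-1}(\mu-\Phi+\dalfa\cdot A)\psi$ and
$\norm{V_{(f,g)}}_\infty\le2\norm{\nabla f}\norm g$. With $\xi_k=-i\cJ_k\psi$ and
$a_k=\afs V_{J[\xi_k]}$ we find
\begin{equation*}
(H-\mu)\xi_k+(\afs V_{\rho[\xi_k]}-\dalfa\cdot a_k)\psi=0,\qquad\dive J[\xi_k]=0 .
\end{equation*}
Here $J[\xi_k]=\nu^4j_k(\nu x)$ with $\norm{\jx j_k}_1\le C$. Since $j_k$ is
divergence free, its integral vanishes, and its Fourier transform is bounded by
$C\min(\abs p,1)$. This gives $\norm{a_k}\le C\afs\nu^{1/2}$. We define
\begin{equation*}
m_k(w)=2\RE\langle\cJ_k\psi,\xi\rangle+\frac1{4\pi\afs}\int a_k\cdot b .
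\end{equation*}
The first term equals $2\IM\langle\xi_k,\xi\rangle$. As
$\RE\langle\xi_k,\psi\rangle=0$, its derivative along \eqref{eq:proj} is
\begin{equation*}
-2\RE\langle\xi_k,(H-\mu)\xi+W\psi\rangle=\int\bigl(a\cdot J[\xi_k]-a_k\cdot J[\xi]\bigr).
\end{equation*}
The second term has the opposite derivative, so $m_k$ is conserved. The second term
is also bounded by $C\sqrt{\afs}\,\nx w$.

By Proposition \ref{prop:ground}, the functions $\psi$, $2\cJ_1\psi$, $2\cJ_2\psi$
differ by $o(1)$ in $L^2$ from $\cD S_*U_*$, $\cD S_*\tilde U_*$,
$i\cD S_*\tilde U_*$ respectively. Since $\xi\perp\psi$, Lemma \ref{lem:spectrum}
yields
\begin{equation*}
\nu\norm{P_0\xi}\le\abs{m_1(w)}+\abs{m_2(w)}+o(1)\nx w .
\end{equation*}
Inserting this in \eqref{eq:pre} we obtain \eqref{eq:coercive}.
\end{proof}

\section{Resolvent estimates}

Let $\Sigma=(-\infty,0]\cup[\frac54,\infty)$. The aim of this section is the
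following bound.

\begin{prop}\label{prop:LAP}
For all $E\in\C\setminus\R$ with $\RE E\in\Sigma$,
\begin{equation*}
\norm{\varpi(H-E)^{-1}\varpi}\le C .
\end{equation*}
\end{prop}

We first treat the operator with the radial limit density,
\begin{equation*}
h=\dalfa\cdot p+\beta+\cV(r),\qquad
\cV=-\frac\nu r+\kappa\tau V_{\varrho_*}(\nu r),\qquad r=\abs x .
\end{equation*}
Put $\cV_1=(r\cV)'$ and $\cV_2=r\cV_1'$. By Newton's theorem
\begin{equation*}
\cV_1=\kappa\tau\int_{\abs y>\nu r}\frac{\varrho_*(y)}{\abs y}\,dy,\qquad
\cV_2=-4\pi\kappa\tau(\nu r)^2\varrho_*(\nu r).
\end{equation*}
Since $e^{\delta\abs x}U_*\in H^1$, both are bounded by
$C\kappa\tau(1+\nu r)^{-2}$. Using also $\kappa\le1$ we get
\begin{equation}\label{eq:V}
-\frac\nu r\le\cV\le0,\qquad0\le\cV_1\le\frac18,\qquad\cV_1+\abs{\cV_2}\le C\jx^{-2}.
\end{equation}

The operator $h$ has no spectrum in $(-1,\frac12]$. Indeed, a point $\lambda$ of the
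spectrum in this interval would be an eigenvalue. The upper component $\varphi\neq0$
of an eigenfunction would then satisfy
\begin{equation*}
\int\frac{\abs{\sigma\cdot p\,\varphi}^2}{1+\lambda-\cV}+\int(1-\lambda+\cV)\abs\varphi^2=0,
\end{equation*}
in contradiction with \eqref{eq:DES} and \eqref{eq:V}.

\begin{lem}\label{lem:radial}
For all $E\in\C\setminus\R$ with $\RE E\in\Sigma$ we have
$\norm{\jx^{-1}(h-E)^{-1}\jx^{-1}}\le C$.
\end{lem}

\begin{proof}
Let $E=\lambda+i\eta$. We may assume $0<\eta\le1$, by taking adjoints and because
the bound is trivial for $\eta>1$. By polarization and density it is enough to bound
$\langle f,(h-E)^{-1}f\rangle$ for $f\in C_c^\infty$ with $\norm{\jx f}=1$.

Suppose first that $\lambda\le-1$ or $\lambda\ge\frac54$. Let $\ell=\abs\lambda$,
$\varsigma=\lambda/\ell$ and
\begin{equation*}
N=\varsigma(\lambda-\beta-\cV_1).
\end{equation*}
By \eqref{eq:V} we have $0\le N\le3\ell$. Moreover $N\ge\ell/10$ if
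$\lambda\notin[-2,-1]$, and $N\ge2\pi_+$ if $\lambda\in[-2,-1]$. For
$0\le\epsilon\le1/\ell$ the operator $M=h-E-i\epsilon N$ is invertible, and we set
\begin{equation*}
u=M^{-1}f,\qquad u^*=(M^*)^{-1}f,\qquad F(\epsilon)=\langle f,u\rangle .
\end{equation*}
Let $v$ be either $u$ or $u^*$. Taking imaginary parts we find
\begin{equation}\label{eq:imag}
\eta\norm v^2+\epsilon\norm{N^{1/2}v}^2\le\abs F .
\end{equation}
We claim that, with $\Lambda=x\cdot\nabla+\frac32$,
\begin{align}
\norm{\jx^{-1}v}&\le C\bigl(1+\ell^{-1/2}\norm{N^{1/2}v}\bigr),\label{eq:v1}\\
\norm{\jx^{-1}\Lambda v}&\le C\bigl(1+\ell^{1/2}\norm{N^{1/2}v}+\eta\norm v\bigr).\label{eq:v2}
\end{align}

Estimate \eqref{eq:v1} is obvious unless $\lambda\in[-2,-1]$. In that case write
$v=(v_+,v_-)$, so that $\norm{v_+}\le\norm{N^{1/2}v}$, and let
$g=\sigma\cdot p\,v_-$. The upper component of the equation for $v$ gives
$\abs g\le\abs f+C\jx r^{-1}\abs{v_+}$. Split $g$ into its parts in $\{r>1\}$ and
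$\{r<1\}$, and apply Hardy's inequality to the first and its dual to the second.
This gives
\begin{equation*}
\norm{\jx^{-1}v_-}\le2\norm{1_{r>1}\,g}+2\norm{1_{r<1}\,rg}
\le C\norm{r\jx^{-1}g}\le C(1+\norm{v_+}),
\end{equation*}
which proves \eqref{eq:v1}.

For \eqref{eq:v2}, apply the identity $\norm{\nabla\Theta}=\norm{\dalfa\cdot p\,\Theta}$
to $\Theta=r\jx^{-1}v$. We obtain
\begin{equation*}
\norm{\jx^{-1}\Lambda v}\le\norm{r\jx^{-1}\dalfa\cdot p\,v}+C\norm{\jx^{-1}v}.
\end{equation*}
By the equation,
$\dalfa\cdot p\,v=f+\bigl((\varsigma\pm i\epsilon)N\pm i\eta+\cV_1-\cV\bigr)v$. Since
$r\abs{\cV_1-\cV}\le C$, estimate \eqref{eq:v2} follows from \eqref{eq:v1}.

The unitary group of dilations $e^{\theta\Lambda}$ preserves $H^1$, and
$[h,\Lambda]=h-\beta-\cV_1$. Hence
\begin{equation*}
[M,\Lambda]=M+i\eta+(\varsigma+i\epsilon)N-i\epsilon\varsigma\cV_2 .
\end{equation*}
Differentiating $\langle f,(e^{-\theta\Lambda}Me^{\theta\Lambda})^{-1}f\rangle
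=\langle e^{\theta\Lambda}f,M^{-1}e^{\theta\Lambda}f\rangle$ at $\theta=0$ we get
\begin{equation*}
\langle u^*,[M,\Lambda]u\rangle=-\langle\Lambda f,u\rangle-\langle u^*,\Lambda f\rangle .
\end{equation*}
Now $F'=i\langle u^*,Nu\rangle$ and $\langle u^*,Mu\rangle=F$, while
$\abs{\langle\Lambda f,v\rangle}\le\norm{\jx^{-1}\Lambda v}$. Therefore
\begin{equation*}
\abs{F'}\le\abs F+\eta\norm u\norm{u^*}+\epsilon\abs{\langle u^*,\cV_2u\rangle}
+\norm{\jx^{-1}\Lambda u}+\norm{\jx^{-1}\Lambda u^*}.
\end{equation*}
By \eqref{eq:V}--\eqref{eq:v2} this gives
\begin{equation*}
\abs{F'(\epsilon)}\le C(\ell/\epsilon)^{1/2}(1+\abs{F(\epsilon)}),\qquad0<\epsilon\le1/\ell .
\end{equation*}
At $\epsilon=1/\ell$ we have $\abs F\le\norm{\jx^{-1}u}\le C(1+\abs F^{1/2})$, so
that $\abs{F(1/\ell)}\le C$. As $\int_0^{1/\ell}(\ell/\epsilon)^{1/2}d\epsilon=2$,
Gronwall's lemma yields $\abs{F(0)}\le C$.

Suppose now that $-1<\lambda\le0$, and let $E'=-1+i\abs{E+1}$. For $t\le-1$ we have
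$\abs{t-E'}\le\abs{t-E}$, and for $t\ge\frac12$ we have $\abs{t-E'}\le C\abs{t-E}$.
So on the spectrum of $h$
\begin{equation*}
\Bigl|\frac1{t-E}-\frac1{t-E'}\Bigr|\le\frac{C\abs{E+1}}{\abs{t-E'}^2}=C\IM\frac1{t-E'},
\end{equation*}
and the bound at $E$ follows from the bound at $E'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LAP}]
We have
\begin{equation*}
H-h=\tau\bigl(\kappa V_{\varrho-\varrho_*}-\afs\,\dalfa\cdot V_j\bigr)(\nu x).
\end{equation*}
Both $\varrho-\varrho_*$ and the divergence free field $j$ have integral zero. For
any function $g$ with integral zero,
\begin{equation*}
\abs{V_g(x)}\le\min\Bigl\{\int\frac{\abs{g(y)}}{\abs{x-y}}\,dy,\
\frac1{\abs x}\int\frac{\abs y\abs{g(y)}}{\abs{x-y}}\,dy\Bigr\}
\le C\jx^{-2}\norm{e^{\delta\abs y}g}.
\end{equation*}
Hence $\abs{H-h}\le o(1)\varpi^2$ by Proposition \ref{prop:ground}. Lemma
\ref{lem:radial} and the resolvent identity give
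$\norm{\varpi(H-E)^{-1}\varpi}\le C+o(1)\norm{\varpi(H-E)^{-1}\varpi}$.
\end{proof}

We write $R(z)=(H-\mu-z)^{-1}$ and $z=\Omega+i\eta$. If $\abs\Omega\ge1$, then
$\mu+\Omega\in\Sigma$. Therefore, for all $\eta\ne0$,
\begin{equation}\label{eq:smooth}
\sup_{\abs\Omega\ge1}\norm{\varpi R(z)\varpi}\le C,\qquad
\int_{\abs\Omega\ge1}\norm{\varpi R(z)g}^2\,d\Omega\le C\norm g^2 .
\end{equation}
For $g$ in the range of $1_\Sigma(H)$, the second inequality follows from Proposition
\ref{prop:LAP} by Kato's theory of smooth operators
\cite[Theorems XIII.25 and XIII.30]{RS}. The rest of the spectrum of $H$ lies in
$[\frac12,\frac54]$, at distance at least $\abs\Omega/4$ from $\mu+\Omega$, so its
contribution is bounded as well.

\section{Proof of Theorem \ref{thm:main}}

We first bound the time averages of the solutions of \eqref{eq:proj}.

\begin{prop}\label{prop:average}
For all $w_0\in\mathcal X$ and $t>0$,
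\begin{equation*}
\frac1t\int_{-t}^t\nx{e^{t'\cL}w_0}^2\,dt'\le C'\nx{w_0}^2 .
\end{equation*}
\end{prop}

\begin{proof}
We treat positive times. Negative times are handled in the same way, in the lower
half plane. Let $w(t)=e^{t\cL}w_0=(\xi,a,b)$, and let $\eta_*$ be the growth bound of
$(e^{t\cL})_{t\ge0}$. For $\eta>\max(\eta_*,0)$ and $z=\Omega+i\eta$ set
\begin{equation*}
I(\eta)=\int_0^\infty e^{-2\eta t}\nx{w(t)}^2\,dt<\infty,\qquad
\hat g(z)=\int_0^\infty e^{izt}g(t)\,dt .
\end{equation*}
All constants below are independent of $\eta$ and $w_0$. We denote by $r(z)$ any
nonnegative function with $\int_{\abs\Omega\ge1}r^2\,d\Omega\le C'\nx{w_0}^2$. From
\eqref{eq:proj},
\begin{equation}\label{eq:xihat}
\hat\xi(z)=-R(z)\bigl(i\xi(0)+Q\hat W(z)\psi\bigr).
\end{equation}
Let $n(z)=\norm{\varpi\hat\xi(z)}+\norm{\varpi\hat\xi(-\bar z)}$. The transform of
$\rho[\xi]$ is $\hat\rho=(\psi,\hat\xi(z))+(\hat\xi(-\bar z),\psi)$, and there is a
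similar formula for the transform $\hat J$ of $J[\xi]$. So by \eqref{eq:psi}
\begin{equation}\label{eq:sources}
\norm{\hat\rho}_{4/3}+\norm{\hat J}_{4/3}\le C\nu^{-1/4}n(z).
\end{equation}

\emph{Step 1: the field at high frequency.} Define $f$ by
\begin{equation}\label{eq:f}
\hat W(z)\psi=\frac izW(0)\psi+f(z).
\end{equation}
We show that for $\abs\Omega\ge1$
\begin{equation}\label{eq:step1}
\abs z^{1/2}\norm{\varpi^{-1}f(z)}\le C\sqrt{\afs}\,n(z)+r(z).
\end{equation}
Let $a^0$ be the free wave with the same initial data as $a$. Then
$f=(\phi^\sharp-\dalfa\cdot a^\sharp-\dalfa\cdot a^\flat)\psi$, where
\begin{equation*}
\phi^\sharp=\hat\phi-\frac iz\phi(0),\qquad
a^\sharp=4\pi\afs(-\Delta-z^2)^{-1}\mathbb P\hat J,\qquad
a^\flat=\widehat{a^0}-\frac iza(0)=\frac iz\widehat{\partial_ta^0}.
\end{equation*}
By \eqref{eq:KRS}, \eqref{eq:sources} and the boundedness of $\mathbb P$ on
$L^{4/3}$,
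\begin{equation*}
\abs z^{1/2}\norm{a^\sharp}_4\le C\afs\nu^{-1/4}n(z).
\end{equation*}

The continuity equation of Lemma \ref{lem:conservation} gives
$\phi^\sharp=-\frac iz\afs V_{\dive\hat J}$. We apply the Hardy--Littlewood--Sobolev
inequality to this formula and to the definition of $\phi^\sharp$:
\begin{equation*}
\abs z\norm{\phi^\sharp}_{12/5}\le C\afs\norm{\hat J}_{4/3},\qquad
\norm{\phi^\sharp}_{12}\le C\afs\norm{\hat\rho}_{4/3}+\frac{C'}{\abs z}\nx{w_0}.
\end{equation*}
Since $\norm{\phi^\sharp}_4^2\le\norm{\phi^\sharp}_{12/5}\norm{\phi^\sharp}_{12}$, we
obtain
\begin{equation*}
\abs z^{1/2}\norm{\phi^\sharp}_4\le C\afs\nu^{-1/4}n(z)+r(z).
\end{equation*}

Finally, by H\"older's and Sobolev's inequalities,
\begin{align*}
\abs z^{1/2}\norm{\jx^{-2}a^\flat}_3&\le\abs z\norm{\jx^{-2}a^\flat}+\norm{\jx^{-2}a^\flat}_6\\
&\le\norm{\jx^{-2}\widehat{\partial_ta^0}}+C\norm{\nabla(\jx^{-2}\widehat{a^0})}
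+\frac{\norm{a(0)}_6}{\abs z}.
\end{align*}
The right hand side is a function $r(z)$, by \eqref{eq:LED} and Plancherel's theorem.

We now multiply by $\varpi^{-1}\psi$. For $\phi^\sharp$ and $a^\sharp$ we use the
$L^4$ bound in \eqref{eq:psi}, and for $a^\flat$ we use
$\jx^2\varpi^{-1}\psi\in L^6$. As $\afs\nu^{-1/2}\le\sqrt{\afs}$, this proves
\eqref{eq:step1}.

\emph{Step 2: the spinor at high frequency.} By \eqref{eq:psi} and $\varpi\le\nu$ we
have $\norm{\varpi^{-1}Qg}\le C\norm{\varpi^{-1}g}$. Then \eqref{eq:xihat},
\eqref{eq:smooth}, \eqref{eq:f} and \eqref{eq:step1} give, for $\abs\Omega\ge1$,
\begin{equation*}
\norm{\varpi\hat\xi(z)}\le\norm{\varpi R(z)\xi(0)}+C\norm{\varpi^{-1}\hat W\psi}
\le C\sqrt{\afs}\,n(z)+r(z).
\end{equation*}
We add the same inequality at $-\bar z$. For small $\afs$ it follows that
$n(z)\le r(z)$. Going back to \eqref{eq:step1} we conclude that
\begin{equation}\label{eq:step2}
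\int_{\abs\Omega\ge1}\abs z\,\norm{\varpi^{-1}f(z)}^2\,d\Omega\le C'\nx{w_0}^2 .
\end{equation}

\emph{Step 3: the negative energies.} As $P_-Q=P_-$, we have
$P_-\hat\xi=-P_-R(z)(i\xi(0)+\hat W\psi)$. By the spectral theorem
\begin{equation*}
\int_\R\norm{K^{1/2}R(z)g}^2\,d\Omega=\frac\pi\eta\norm{K^{1/2}g}^2 .
\end{equation*}
We use this for $g=\xi(0)$ and, in the region $\abs\Omega\ge1$, for $g=W(0)\psi$. Both
terms contribute at most $C'\eta^{-1}\nx{w_0}^2$ to
$\int\norm{K^{1/2}P_-\hat\xi}^2d\Omega$.

For $\abs\Omega\ge1$ it remains to consider $f$. Since $K\le\abs{H-\mu-z}+2\abs z$ and
$\eta\norm{R(z)f}^2=\IM\langle f,R(z)f\rangle$, we get from \eqref{eq:smooth}
\begin{equation*}
\norm{K^{1/2}R(z)f}^2\le\frac1\eta\Bigl(\norm f^2+2\abs z\IM\langle f,R(z)f\rangle\Bigr)
\le\frac{C\abs z}\eta\norm{\varpi^{-1}f}^2 .
\end{equation*}
By \eqref{eq:step2} this term also contributes at most $C'\eta^{-1}\nx{w_0}^2$.

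For $\abs\Omega\le1$ we have $\norm{K^{1/2}P_-R(z)}\le C$, because $H-\mu\le-\frac54$
on the range of $P_-$. By Plancherel's theorem and \eqref{eq:Wpsi},
\begin{equation*}
\int_{\abs\Omega\le1}\norm{K^{1/2}P_-R(z)\hat W\psi}^2\,d\Omega
\le C\int_0^\infty e^{-2\eta t}\norm{W\psi}^2\,dt\le C\afs I(\eta).
\end{equation*}
Altogether,
\begin{equation*}
\int_0^\infty e^{-2\eta t}\norm{K^{1/2}P_-\xi(t)}^2\,dt
\le\frac{C'}\eta\nx{w_0}^2+C\afs I(\eta).
\end{equation*}

\emph{Step 4: conclusion.} We multiply \eqref{eq:coercive} by $e^{-2\eta t}$ and
integrate. Since $\cE$, $m_1$ and $m_2$ are conserved, Step 3 gives
$I(\eta)\le C'\eta^{-1}\nx{w_0}^2+C\afs I(\eta)$. Hence, for small $\afs$,
\begin{equation}\label{eq:I}
I(\eta)\le\frac{C'}\eta\nx{w_0}^2\qquad\text{for all }\eta>\max(\eta_*,0).
\end{equation}
Suppose that $\eta_*>0$. By monotone convergence, all orbits of the semigroup
$e^{-\eta_*t}e^{t\cL}$ are then square integrable. By Datko's theorem \cite{Datko}
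such a semigroup decays exponentially, which contradicts the definition of $\eta_*$.
So \eqref{eq:I} holds for all $\eta>0$, and we take $\eta=1/t$.
\end{proof}

We can now show that the group is bounded. Let $w(t)=e^{t\cL}w_0$ and
$w'\in\mathcal X$. The invariance of $\cE$, the Cauchy--Schwarz inequality and
Proposition \ref{prop:average} give, for $t\ne0$,
\begin{equation*}
\abs{\cE(w(t),w')}=\Bigl|\frac1t\int_0^t\cE\bigl(e^{(t-t')\cL}w_0,e^{-t'\cL}w'\bigr)\,dt'\Bigr|
\le C'\nx{w_0}\nx{w'} .
\end{equation*}
We choose $w'=(P_-\xi(t),0,0)$, for which
\begin{equation*}
\cE(w(t),w')=\langle P_-\xi,(H-\mu)P_-\xi\rangle+\RE\langle W\psi,P_-\xi\rangle .
\end{equation*}
On the range of $P_-$ we have $1\le K\le2(\mu-H)$. Using \eqref{eq:Wpsi} we deduce that
\begin{equation*}
\norm{K^{1/2}P_-\xi(t)}\le C'\nx{w_0}+C\sqrt{\afs}\,\nx{w(t)} .
\end{equation*}
We insert this in \eqref{eq:coercive} and obtain, for small $\afs$,
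\begin{equation}\label{eq:bounded}
\sup_{t\in\R}\nx{e^{t\cL}w_0}\le C'\nx{w_0}.
\end{equation}

If $\xi$ solves \eqref{eq:L} and $\RE\langle\psi,\xi(0)\rangle=0$, then
$Q\xi=\xi-i\theta\psi$ with $\theta$ real, and \eqref{eq:bounded} is the estimate of
Theorem \ref{thm:main}. In general $\xi=(q+i\theta(t))\psi+Q\xi$ with $q$ constant.
Then $(Q\xi,a,\partial_ta)$ solves \eqref{eq:proj} with a constant forcing term in
$\mathcal X$, so it is $O(1+\abs t)$. Since $\theta'=-\langle\psi,W\psi\rangle$, we get
$\theta=O(1+t^2)$. The generator of a group with polynomial growth has purely
imaginary spectrum, and the proof is complete. \qed

\section{Proof of Theorem \ref{thm:nonlinear}}

In this section $\afs$ and $Z$ are fixed. Let $1<s<3/2$ and
$\mathcal X^s=\mathcal X\cap X^s$. We use the standard product laws (see
\cite[Chapter 2]{BCD})
\begin{equation}\label{eq:products}
\begin{gathered}
H^s\cdot H^s\subset H^{s-1/2}\cap L^1,\qquad
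(\dot H^1\cap\dot H^{s+1/2})\cdot H^s\subset H^s,\\
\abs x^{-1}\cdot H^s\subset H^{s-1},
\end{gathered}
\end{equation}
and the fact that $V_f\in\dot H^1\cap\dot H^2$ for $f\in L^1\cap L^2$.

\begin{lem}\label{lem:higher}
For $s>1$ close enough to $1$ we have $\psi\in H^s$, and $e^{t\cL}$ is a bounded
strongly continuous group on $\mathcal X^s$.
\end{lem}

\begin{proof}
The operator $H-i$ is bounded from $H^{s'}$ to $H^{s'-1}$ for $1/2\le s'<3/2$, by
\eqref{eq:products}, Kato's inequality and interpolation. It is invertible for $s'=1$.
On a complex interpolation scale invertibility is an open condition in the parameter
\cite{Sneiberg}, so $H-i\colon H^s\to H^{s-1}$ is invertible for $s$ close to $1$.
Since $D(K^{s-1})=H^{s-1}$ by interpolation, we get $D(K^s)=H^s$. In particular
$\psi\in H^s$.

By \eqref{eq:bounded} the group is bounded on $\mathcal X$. It commutes with $\cL$, so
it is also bounded on $D(\cL)=D(\cL_0)$ with the graph norm. Hence it is bounded and
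strongly continuous on the interpolation space $D(\abs{\cL_0}^{s-1/2})=\mathcal X^s$.
\end{proof}

We look for the solution in the form
\begin{equation*}
\Psi=e^{-i\mu t-i\theta(t)}\tilde\Psi,\qquad\tilde\Psi=d\,\psi+\xi,\qquad
d=(1-\norm\xi^2)^{1/2},\qquad\mathcal A=A+a,
\end{equation*}
with $\xi\perp\psi$. The initial data can be written in this way, and
$w=(\xi,a,\partial_ta)$ then satisfies $\norm{w(0)}_{X^s}\le C'\varepsilon$. Put
$\mathcal W=\afs V_{\rho_{\tilde\Psi}-\rho_\psi}-\dalfa\cdot a$. System \eqref{eq:MD}
becomes
\begin{gather*}
\theta'=d^{-1}\RE\langle\psi,\mathcal W\tilde\Psi\rangle,\qquad
i\partial_t\xi=(H-\mu)\xi+Q\mathcal W\tilde\Psi-\theta'\xi,\\
\partial_t^2a-\Delta a=4\pi\afs\mathbb P(J_{\tilde\Psi}-J_\psi).
\end{gather*}
The remaining scalar equation, $d'=\IM\langle\psi,\mathcal W\xi\rangle$, follows from
the equation for $\xi$ and the definition of $d$.

Eliminating $\theta'$ we get $\partial_tw=\cL w+\mathcal R(w)$. By
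\eqref{eq:products}, $\mathcal R$ is a smooth map from a neighborhood of $0$ in
$\mathcal X^s$ into $\mathcal X^s$, and it vanishes at $0$ together with its
differential. Thus, near $0$,
\begin{equation*}
\norm{\mathcal R(w)-\mathcal R(w')}_{X^s}\le C'\bigl(\norm w_{X^s}+\norm{w'}_{X^s}\bigr)\norm{w-w'}_{X^s}.
\end{equation*}
By Lemma \ref{lem:higher} the map
\begin{equation*}
w\mapsto e^{t\cL}w(0)+\int_0^te^{(t-t')\cL}\mathcal R(w(t'))\,dt'
\end{equation*}
is a contraction of the ball of radius $M\varepsilon$ in
$C([-c/\varepsilon,c/\varepsilon];\mathcal X^s)$, provided that $M$ is large and then
$c$ is small. Its fixed point gives the required solution, after increasing $M$.
Uniqueness holds because, by \eqref{eq:products}, system \eqref{eq:MD} is a locally
Lipschitz perturbation of a linear group on $X^s$. \qed

\end{document}
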